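\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\pf}[1]{\noindent{\em Proof of #1.}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\begin{center}
{\Large\bf OPTIMAL ENTROPY EXPONENTS IN UNIFORM BOUNDS FOR FULLY NON-LINEAR EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For complex Hessian equations of degree less than the dimension $n$, and for all equations dominating one of them, the exponent $n/(n-p)$ in the uniform Trudinger and energy inequalities of Guo and Phong is raised to its optimal value $n/(n-1-p)$. Uniform $L^\infty$ bounds hold as soon as $p>n-1$. The proof rests on an inequality for sublevel sets with no logarithmic loss, which also gives the Hessian volume-capacity inequality at the critical exponent. For general operators, including the Monge-Amp\`ere operator, the borderline case $p=n$ is put in its optimal form.
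\end{abstract}

\section{Introduction}

Throughout, $(X,\omega_X)$ is a compact connected K\"ahler manifold of dimension $n\ge2$, and $\omega$ is a second K\"ahler form, of volume $V_\omega=\int_X\omega^n$. Put $\omega_\varphi=\omega+\ddbar\varphi$, and let $\lambda[h_\varphi]$ be the vector of eigenvalues of $\omega_\varphi$ with respect to $\omega_X$. We study the equation
\begin{equation}\label{main}
f(\lambda[h_\varphi])=c_\omega e^{F},\qquad \sup\nolimits_X\varphi=0,\qquad \lambda[h_\varphi]\in\Gamma,
\end{equation}
where $c_\omega>0$ is fixed by requiring $\int_Xe^{nF}\omega_X^n=\int_X\omega_X^n$. The right-hand side is measured by
\[
\Ent_p=\int_Xe^{nF}|F|^p\,\omega_X^n,\qquad
\Ent_{p,a}=\int_Xe^{nF}|F|^p\log^a(e+|F|)\,\omega_X^n .
\]
For operators satisfying conditions (1-4) of \S2, Guo and Phong \cite{GP} proved that a bound for $\Ent_p$ implies
\begin{equation}\label{TE}
\int_Xe^{\alpha(-\varphi)^q}\omega_X^n\le C,\qquad \int_X(-\varphi)^{pq}e^{nF}\omega_X^n\le C,
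\end{equation}
with $q=n/(n-p)$ for $0<p<n$, and with any finite $q$ for $p=n$. For $p>n$ they obtain an $L^\infty$ bound. The constants are uniform over all $\omega\le\kappa\omega_X$ for which $c_\omega^n/V_\omega$ stays bounded. Fixed backgrounds had been treated in \cite{DGL,GPT}.

\smallskip
These results have since been extended to other settings, with the same exponents. The exponent $n/(n-p)$ appears in the local estimates of Liu \cite{Liu}, and in the work of Dang, Zhang and Zhou \cite{DZZ} on Monge-Amp\`ere equations in big classes. Qiao \cite{Q} and Guedj and Lu \cite{GL} reached Ko\l odziej's condition \cite{K} for general operators, so that a bound for $\Ent_{n,a}$ with $a>n$ gives an $L^\infty$ bound. For the $k$-Hessian equation with $1<k<n$, the entropy $\Ent_p$ controls the density $e^{kF}$ in $L^{n/k}(\log L)^p$. Here $L^\infty$ bounds are known for $p>2n$ in domains \cite{AC}, under Ko\l odziej's condition on Hermitian manifolds \cite{Fa}, and, relative to an envelope, for $p>n$ in semistable classes \cite{FLZZ}. The related volume-capacity inequality of Dinew and Ko\l odziej \cite{DK1} holds for all exponents below $n/(n-k)$. So does its recent extension to big classes by Pang, Sun, Wang and Zhou \cite{PSWZ}.

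\smallskip
All these estimates go back to a comparison with a Monge-Amp\`ere equation. Since the fundamental solution of that equation is logarithmic, the comparison loses a power of $\log(1/v)$ on a sublevel set of volume $v$. Our main purpose is to remove this loss for the $k$-Hessian equations with $k<n$, and for all operators dominating one of them. The gain is one full unit in $p$. It is uniform in $\omega$, and it cannot be improved. To our knowledge it is new for $1<k<n$ even when $\omega=\omega_X$.

\smallskip
The idea is to cut a sublevel set of volume $v$ by a grid of mesh comparable to $v^{1/2n}$. If the set is spread over $J$ cubes, the Sobolev inequality in each cube shows that the gradient of the solution is larger, by a power of $J$, than it would be for a ball. A Hessian operator of degree less than $n$ detects this gain. We then group the cubes in well separated clusters, solve a Monge-Amp\`ere equation on each cluster, and join the solutions by admissible functions with power decay. The loss is now an arbitrarily small power of $J$, and the gain absorbs it.

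\section{Statement of the main results}

Let $\sigma_k$ be the $k$-th elementary symmetric polynomial, $S_k=\sigma_k/\binom nk$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The hypotheses of \cite{GP} on the $C^1$ function $f:\Gamma\to(0,\infty)$ are:

\smallskip
(1) $\Gamma$ is an open symmetric cone and $\Gamma_n\subset\Gamma\subset\Gamma_1$;

(2) $f$ is symmetric and homogeneous of degree one;

(3) $\partial f/\partial\lambda_j>0$ for all $j$;

(4) $\prod_j\partial f/\partial\lambda_j\ge\gamma$ for a constant $\gamma>0$.

\smallskip\noindent
By Euler's identity and the arithmetic-geometric mean inequality, they imply $f\ge n\gamma^{1/n}S_n^{1/n}$ on $\Gamma_n$. For the Monge-Amp\`ere operator and $p<n$, the exponent $n/(n-p)$ is optimal (see Theorem \ref{t4}). A better exponent therefore requires a condition which excludes that operator. Ours is

\smallskip
(5) $\Gamma_{n-1}\subset\Gamma$, and $f\ge\gamma'S_{n-1}^{1/(n-1)}$ on $\Gamma_{n-1}$ for a constant $\gamma'>0$.

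\smallskip
Apart from the Monge-Amp\`ere operator, all the examples written out in \cite{GP} satisfy (5). For $f=\sigma_k^{1/k}$ with $k<n$, this is Maclaurin's inequality. The other examples are the Harvey-Lawson operators, that is, the geometric means of the sums $\lambda_I=\sum_{i\in I}\lambda_i$ over all $I$ of a given length $|I|\ge2$. To treat them, let $\lambda\in\Gamma_{n-1}$, and let $A$ be the compression of ${\rm diag}(\lambda)$ to $(1,\dots,1)^\perp$. Then $\det(x+A)=\frac1n\frac d{dx}\prod_j(x+\lambda_j)$, so $A>0$ and $\det A=S_{n-1}(\lambda)$. The unit vectors $e_{ij}=(e_i-e_j)/\sqrt2$ form a tight frame of this hyperplane, and
\[
\log\tfrac12(\lambda_i+\lambda_j)=\log\langle Ae_{ij},e_{ij}\rangle\ge\langle(\log A)e_{ij},e_{ij}\rangle .
\]
Averaging over $i<j$ gives (5) for $|I|=2$. The other cases follow from the arithmetic-geometric mean inequality, since $\lambda_I/|I|$ is the average of $\frac12(\lambda_i+\lambda_j)$ over the pairs in $I$.

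\smallskip
In Theorems \ref{t1}-\ref{t3}, $\omega$ is any K\"ahler form with $\omega\le\kappa\,\omega_X$, and $\varphi$ is any $C^2$ solution of \eqref{main}. A constant is called {\em uniform} if it depends only on $(X,\omega_X)$, $\kappa$, $\gamma$, an upper bound for $c_\omega^n/V_\omega$, and those of the numbers $\gamma',p,a,K$ which occur in the hypotheses.

\begin{theorem}\label{t1}
Let $f$ satisfy {\rm(1-5)}, and let $\Ent_p\le K$. There are uniform constants $\alpha,C>0$ with the following properties.

{\rm(i)} If $0\le p<n-1$, then both inequalities \eqref{TE} hold with
\[
q=\frac{n}{n-1-p}.
\]

{\rm(ii)} If $p=n-1$, then
\begin{equation}\label{DE}
\int_X\exp\Big(e^{\alpha(-\varphi)^{n/(n-1)}}\Big)\omega_X^n\le C,\qquad
\int_Xe^{\alpha(-\varphi)^{n/(n-1)}}e^{nF}\omega_X^n\le C.
\end{equation}
\end{theorem}

For $p=0$ the entropy hypothesis is automatic. Beyond $p=n-1$ the solution is bounded, and this is best stated with a Lorentz norm. Let $\mu=\omega_X^n/\int_X\omega_X^n$ and $|E|=\mu(E)$. For a function $h\ge0$ and $0<v<1$, set
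\[
h^*(v)=\inf\{s\ge0:|\{h>s\}|\le v\},\qquad \|h\|_{n,1}=\int_0^1v^{1/n}h^*(v)\frac{dv}v .
\]

\begin{theorem}\label{t2}
Let $f$ satisfy {\rm(1-5)}. Then
\[
\sup\nolimits_X|\varphi|\le C\big(1+\|e^F\|_{n,1}\big)
\]
with $C$ uniform. In particular, $\varphi$ is uniformly bounded if $\Ent_p\le K$ for some $p>n-1$.
\end{theorem}

This is the norm which occurs in the classical estimate for the Laplacian in real dimension $2n$. One consequence concerns the Hessian capacity ${\rm Cap}_k(E)$, the supremum of $\int_E(\omega_X+\ddbar w)^k\wedge\omega_X^{n-k}$ over the $(\omega_X,k)$-subharmonic functions $w$ with $-1\le w\le0$.

\begin{corollary}\label{cor}
For $1\le k<n$ and every Borel set $E\subset X$, we have $|E|\le C\,{\rm Cap}_k(E)^{n/(n-k)}$, where $C$ depends only on $(X,\omega_X)$.
\end{corollary}

Without condition (5), the theorem of \cite{GP} can still be improved at $p=n$.

\begin{theorem}\label{t3}
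Let $f$ satisfy {\rm(1-4)}.

{\rm(i)} If $\Ent_n\le K$, then \eqref{DE} holds with uniform constants $\alpha,C>0$.

{\rm(ii)} If $\Ent_{n,a}\le K$ for some $a>n-1$, then $\varphi$ is uniformly bounded.
\end{theorem}

The barriers of \cite{Liu,DZZ} become logarithmic at $p=n$, which corresponds to the power $1$ in place of $n/(n-1)$ in \eqref{DE}. Statement (ii) was known for $a>n$, and it fails for $a=n-1$ \cite{Q,GL}. Guedj and Lu \cite{GL} asked what happens in between, and settled the radial case. Theorem \ref{t3} closes this gap for a priori estimates on compact K\"ahler manifolds.

\smallskip
Finally, none of the powers of $-\varphi$ above can be increased.

\begin{theorem}\label{t4}
Let $\omega=\omega_X$, and assume one of the following:

{\rm(A)} $f$ is any operator satisfying {\rm(1-5)}, $0\le p\le n-1$, and $P=p+1$;

{\rm(B)} $f=\sigma_n^{1/n}$, $0<p\le n$, and $P=p$.

\noindent
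Consider the integrals in \eqref{TE} with $q=n/(n-P)$ if $P<n$, and those in \eqref{DE} if $P=n$. There is a sequence of smooth solutions of \eqref{main}, with $c_\omega$ and $\Ent_p$ bounded, along which each of these integrals tends to infinity, for every $\alpha>0$, once its power of $-\varphi$ is replaced by a larger one. In particular the sequence is unbounded in $L^\infty$.
\end{theorem}

We do not remove the dependence on $c_\omega^n/V_\omega$, and we do not treat Hermitian or general big backgrounds. Several ingredients of the proofs are borrowed. Auxiliary equations adapted to sublevel sets come from \cite{GPT,GP}, and Lemma \ref{red} is a variant of an argument in \cite{GL}. Monge-Amp\`ere potentials serve as test functions for Hessian operators in \cite{DK1}. A quasi-plurisubharmonic barrier and its exponential integrability are used for degenerate classes in \cite{FLZZ}. The use of rearrangements follows Talenti \cite{Ta}, and summing Sobolev inequalities over a grid is familiar from the concentration-compactness method of Lions \cite{Li}. The main new step is Lemma \ref{key}.

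\section{Proof of Theorem \ref{t1}}

The letters $c,C$ denote positive uniform constants which may change from line to line. For a real $(1,1)$-form $\eta$, write $S_m(\eta)=\eta^m\wedge\omega_X^{n-m}/\omega_X^n$, and write $\eta\in\Gamma_m$ if its eigenvalues with respect to $\omega_X$ lie in $\Gamma_m$. The notation $\eta\succeq\eta'$ means $\eta-\eta'\in\overline\Gamma_{n-1}$. Put $V_m=\int_XS_m(\omega)d\mu$, so that $c_\omega^n\le CV_n$. We use the following known facts.

\smallskip
(a) (G\aa rding \cite{Ga}.) The forms in $\overline\Gamma_m$ make up a convex cone containing the semipositive forms. Adding such a form preserves $\Gamma_m$, and does not decrease $S_m$ on $\overline\Gamma_m$. The product of $m$ such forms with $\omega_X^{n-m}$ is nonnegative.

(b) (\cite{Y} for $m=n$, and \cite{HMW,DK2,Sz} in general.) If $G>0$ is smooth and $\int_XG\,d\mu=V_m$, there is a smooth $u$ with $\omega_u\in\Gamma_m$ and $S_m(\omega_u)=G$. Solving $S_n(\omega_u)=V_n$ and integrating Maclaurin's inequality gives $V_m\ge V_n^{m/n}$.

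(c) (\cite{CKNS,K}.) If $G>0$ is smooth on the closed ball $\overline{B(0,2)}\subset\mathbb C^n$, there is a smooth plurisubharmonic $\psi$ with $\det(\psi_{j\bar k})=G$ and zero boundary values. For each $\nu>1$ it satisfies $|\psi|\le C(n,\nu)\|G\|_{L^\nu}^{1/n}$.

(d) (\cite{Ti}.) There is $\alpha_0>0$ such that $\int_Xe^{-\alpha_0\psi}d\mu\le C$ for all $\kappa\omega_X$-plurisubharmonic $\psi$ with $\sup_X\psi=0$. Also, by Green's formula, $\int_X|u|\,d\mu\le C$ if $u\in C^2$, $\omega_u\in\Gamma_1$ and $\sup_Xu=0$.

(e) (Popovici \cite{Po}.) If $\varepsilon>0$ and $V_n>n\varepsilon V_{n-1}$, the class $[\omega-\varepsilon\omega_X]$ contains a K\"ahler current. By Demailly's regularization \cite{D}, there is then a quasi-plurisubharmonic $\rho$ with $\sup_X\rho=0$ and $\omega_\rho\ge\varepsilon\omega_X$, which is smooth outside a proper analytic set $Z$ and tends to $-\infty$ at $Z$.

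\smallskip
We also use the comparison principle in the following form. Let $u,w$ be smooth on an open set $\Omega\subset X$, with $\omega_u,\omega_w\in\overline\Gamma_m$, and let $D=\{u<w\}$ be relatively compact in $\Omega$. Then
\begin{equation}\label{cp}
\int_DS_m(\omega_w)d\mu\le\int_DS_m(\omega_u)d\mu .
\end{equation}
Indeed, $T=\sum_j\omega_u^j\wedge\omega_w^{m-1-j}\wedge\omega_X^{n-m}$ is closed and nonnegative by (a). Integration by parts gives $\int\chi(w-u)\,\ddbar(w-u)\wedge T\le0$ for smooth nondecreasing $\chi$ vanishing on $(-\infty,0]$. Now let $\chi$ increase to ${\bf 1}_{(0,\infty)}$.

\smallskip
Set $\Phi=(e^F)^*$, so that $\int_0^1\Phi^ndv=1$. Recall that $|\{h>h^*(v)\}|\le v\le|\{h\ge h^*(v)\}|$, and that $\int_Xh_1h_2\,d\mu\le\int_0^1h_1^*h_2^*\,dv$ by the Hardy-Littlewood inequality.

\begin{lemma}\label{ent}
Let $p,a\ge0$ and $W(x)=(1+x)^p\log^a(e+x)$. Then
\[
\int_0^1W\big(\log\tfrac1v\big)\Phi(v)^ndv\le C(1+\Ent_{p,a}).
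\]
\end{lemma}

\pf{Lemma \ref{ent}} The set where $\Phi^n\le v^{-1/2}$ contributes a bounded amount. Elsewhere $\log\frac1v\le2n\log\Phi$. Since $W(2nx)\le CW(x)$, the rest of the integral is at most $C\int_XW(|F|)e^{nF}d\mu$. Q.E.D.

\medskip
The next lemma replaces $\varphi$ by the solution of a Hessian equation. The case $m=n$ will be used in \S5.

\begin{lemma}\label{red}
Assume either that $m=n-1$ and {\rm(1-5)} hold, or that $m=n$, {\rm(1-4)} hold and $\Ent_n\le K$. Then $V_m\le Cc_\omega^m$, and there is a smooth $u$ with
\[
\omega_u\in\Gamma_m,\qquad \sup\nolimits_Xu=0,\qquad S_m(\omega_u)\le Cc_\omega^me^{mF},\qquad \varphi\ge u-C.
\]
\end{lemma}

\pf{Lemma \ref{red}} In both cases $S_m\le C_0f^m$ on $\Gamma_m$. As $F$ is continuous, we can choose a smooth $G$ with $C_0c_\omega^me^{mF}<G\le2C_0c_\omega^me^{mF}$. Suppose that $u$ is smooth, $\omega_u\in\Gamma_m$, and $u-\varphi$ is maximal at $x_0$. Then $\omega_\varphi\ge\omega_u$ at $x_0$, so $\omega_\varphi\in\Gamma_m$ there, and
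\begin{equation}\label{max}
S_m(\omega_u)\le S_m(\omega_\varphi)<G\quad\text{at }x_0 .
\end{equation}
Applying this to the solution of $S_m(\omega_u)=V_mG/\int_XG\,d\mu$, we get $V_m<\int_XG\,d\mu\le Cc_\omega^m$.

Let $E=\{\varphi\le-M\}$, so that $|E|\le C/M$ by (d). The integral $\int_Ee^{mF}d\mu$ tends to $0$ uniformly as $M\to\infty$. This follows from H\"older's inequality if $m=n-1$, and from Lemma \ref{ent} if $m=n$. Since $V_m\ge V_n^{m/n}\ge c\,c_\omega^m$, a uniform choice of $M$ gives
\[
\int_EG\,d\mu<V_m<\int_XG\,d\mu .
\]
Hence there is a smooth $\chi:X\to(0,1]$, equal to $1$ on the compact set $E$, with $\int_X\chi G\,d\mu=V_m$. Solve $S_m(\omega_u)=\chi G$ with $\sup_Xu=0$. By \eqref{max}, the maximum of $u-\varphi$ is attained outside $E$. Thus $u-\varphi\le M$. Q.E.D.

\medskip
We turn to the construction of test functions. Put $\delta=1/(8n)$.

\begin{lemma}\label{clu}
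Consider $J$ disjoint cubes of side $r$ in $\mathbb C^n$, each meeting $B(0,1)$. There are a radius $R$ with $r\le R\le C(n)J^{8n^2}r$, and at most $J$ points $x_i\in B(0,1)$, such that the balls $B(x_i,J^nR)$ are disjoint and at least $\delta J^{1-\delta}$ of the cubes lie in $\bigcup_iB(x_i,R)$.
\end{lemma}

\pf{Lemma \ref{clu}} Mark one point of $B(0,1)$ in each cube. Let $R_l=(4nJ^n)^lr$, and let $N_l(x)$ be the number of marked points in $\overline{B(x,R_l)}$. For a marked point $x$ we have $1\le N_0(x)\le N_{8n}(x)\le J$. Hence $N_{l+1}(x)\le J^\delta N_l(x)$ for some $0\le l<8n$. One value of $l$ works for a set $Y$ of at least $\delta J$ marked points.

Take a maximal subset $\{x_i\}$ of $Y$ with mutual distances greater than $R_{l+1}$. The balls $\overline{B(x_i,R_{l+1})}$ cover $Y$, so
\[
\delta J\le\sum_iN_{l+1}(x_i)\le J^\delta\sum_iN_l(x_i).
\]
Set $R=2nR_l$. The balls of radius $J^nR=R_{l+1}/2$ about the $x_i$ are disjoint. Since $1+\sqrt{2n}<2n$, every cube marked in $\overline{B(x_i,R_l)}$ lies in $B(x_i,R)$. Q.E.D.

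\medskip
The vector $(1,\dots,1,y)$ lies in the open cone $\Gamma_{n-1}$ for $y>-1/(n-1)$. By dilating normal coordinates, we can therefore fix finitely many holomorphic charts $z$, each defined near $\{|z|\le10\}$, with two properties. The sets $\{|z|<1\}$ cover $X$. In each chart $\omega_X$ is so close to a constant multiple of $\beta=\ddbar|z|^2$ that
\begin{equation}\label{chart}
\eta\succeq c\beta\quad\text{if $\eta$ has $\beta$-eigenvalues }(1,\dots,1,y)\text{ with }-\tfrac1n\le y\le1 .
\end{equation}
In a chart, balls, gradients and determinants are Euclidean, and $dz$ is Lebesgue measure.

\begin{lemma}\label{loc}
Fix $\nu>1$ and one of the charts. Let $|x|\le1$ and $0<R\le2$. Let $G>0$ be smooth on $\overline{B(x,2R)}$, with $R^{-2n}\int_{B(x,2R)}(R^{2n}G)^\nu dz\le2^\nu$. Then there are $\Psi\in C^\infty(X)$, supported in the chart, and a measurable form $\Theta\ge0$ with $\det\Theta=G$ on $B(x,R)$, such that
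\[
-C\Big(1+\frac{|z-x|^2}{R^2}\Big)^{-1/n}\le\Psi\le0,\qquad CR^{2/n}\omega_X+\ddbar\Psi\succeq\Theta .
\]
Here $C$ depends only on $\nu$ and $(X,\omega_X)$.
\end{lemma}

\pf{Lemma \ref{loc}} Write $z'=(z-x)/R$. By (c), applied in the variable $z'$, there is a smooth plurisubharmonic $\psi$ on $B(x,2R)$ with $\det(\partial_{z_j}\partial_{\bar z_k}\psi)=G$ and $-C_0\le\psi\le0$. Set $\Theta={\bf 1}_{B(x,R)}\ddbar\psi$.

A regularized maximum of $\psi$ and $(C_0+1)(|z'|^2-2)$ defines a smooth plurisubharmonic function $\tilde\psi$ on $\mathbb C^n$. It equals $\psi$ for $|z'|\le1$, and equals the quadratic for $|z'|^2\ge3$. Multiply $\tilde\psi-7(C_0+1)$ by a fixed cutoff in $z'$, equal to $1$ for $|z'|\le2$ and supported in $|z'|<3$. The product $\psi_1$ satisfies
\[
-C{\bf 1}_{B(x,3R)}\le\psi_1\le0,\qquad \ddbar\psi_1\ge\Theta-CR^{-2}{\bf 1}_{B(x,3R)}\,\beta .
\]
Next let $h=-(1+|z'|^2)^{-1/n}$. The $\beta$-eigenvalues of $\ddbar h$ are
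\[
\frac{(1+|z'|^2)^{-1-1/n}}{nR^2}\Big(1,\dots,1,\;1-\frac{n+1}n\,\frac{|z'|^2}{1+|z'|^2}\Big).
\]
By \eqref{chart}, $\ddbar h\succeq cR^{-2}{\bf 1}_{B(x,3R)}\beta$ throughout the chart. Let $\chi$ be a fixed cutoff, equal to $1$ on $\{|z|\le8\}\supset B(x,3R)$ and supported in $\{|z|<10\}$. On $\{8\le|z|\le10\}$ the $C^2$ norm of $h$ is at most $CR^{2/n}$. So $\Psi=\psi_1+C_1\chi h$ has the required properties for a large constant $C_1$. Q.E.D.

\begin{lemma}\label{key}
There are $v_0\in(0,1/e)$ and $c>0$, depending only on $(X,\omega_X)$, with the following property. Let $0<v\le v_0$ and $L=\log(1/v)$. Let $\zeta:X\to[0,1]$ be Lipschitz, with $|\{\zeta>0\}|\le2v$ and $|\{\zeta=1\}|\ge v/2$. Then there is a smooth $\Psi$ with $-1\le\Psi\le0$ such that $\eta=L^{-1}\omega_X+\ddbar\Psi\succeq0$ and
\begin{equation}\label{keyineq}
\int_{\{\zeta>0\}}S_{n-1}(\eta+i\partial\zeta\wedge\bar\partial\zeta)\,d\mu\ge c\,v^{1/n}.
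\end{equation}
\end{lemma}

\pf{Lemma \ref{key}} Put $\theta=1/(n-1)$, and define $\nu>1$ by
\begin{equation}\label{nu}
34n^3(1-1/\nu)=\theta\delta .
\end{equation}
All constants in this proof depend only on $(X,\omega_X)$.

\smallskip
{\em Choice of the cubes.} Work in a chart in which $\{\zeta=1\}\cap B(0,1)$ has measure at least $cv$. Let $r=C_1v^{1/2n}$, and set
\[
d\hat\mu=r^{-2n}dz,\qquad \xi=r|\nabla\zeta| .
\]
Take $C_1$ so large that $\hat\mu(\{\zeta>0\})\le\frac12$ in the chart, and $v_0$ so small that $\sqrt{2n}\,r<1$. Let $Q_1,Q_2,\dots$ be the half-open cubes of a grid of mesh $r$ which meet $B(0,1)$. Order them so that $p_j=\int_{Q_j}\xi\,d\hat\mu$ is nonincreasing.

The function $\zeta$ vanishes on at least half of each cube. The Sobolev-Poincar\'e inequality for $W^{1,1}$ on a cube thus gives $\hat\mu(\{\zeta=1\}\cap Q_j)\le Cp_j^{2n/(2n-1)}$, and so $\sum_jp_j^{2n/(2n-1)}\ge c$. The series $\sum_j(j^{2\delta-1})^{2n/(2n-1)}=\sum_jj^{-(4n-1)/(4n-2)}$ converges. Hence there is $J\ge1$ with
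\[
p_1\ge\dots\ge p_J\ge cJ^{2\delta-1}.
\]
Apply Lemma \ref{clu} to $Q_1,\dots,Q_J$. Let $H$ be the part of $\{\zeta>0\}$ covered by those of these cubes which lie in $\bigcup_iB(x_i,R)$. Since $\nabla\zeta=0$ almost everywhere on $\{\zeta=0\}$,
\begin{equation}\label{gain}
\hat\mu(H)\le1,\qquad \int_H\xi\,d\hat\mu\ge cJ^{\delta}.
\end{equation}

{\em Choice of the balls.} If $JR^{2/n}\le1/L$, then $R\le1$. In this case we keep the balls $B(x_i,R)$ and set $\tau=1$.

If $JR^{2/n}>1/L$, the bounds $L\le Cr^{-1/n}$ and $R\le CJ^{8n^2}r$ give $1/r\le CJ^{17n^2}$, and hence $L\le C\log(2J)$. In this case we replace the family of balls by the single ball $B(0,2)$, so that now $x_1=0$ and $R=2$, and we set $\tau=1/L$.

In both cases $H\subset\bigcup_iB(x_i,R)$, and
\begin{equation}\label{loss}
1\le R/r\le CJ^{17n^2},\qquad \frac c{\log(2J)}\le\tau\le1 .
\end{equation}
In both cases we also have
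\begin{equation}\label{sums}
\tau\sum_iR^{2/n}\le\frac CL,\qquad \sum_i\Big(1+\frac{|z-x_i|^2}{R^2}\Big)^{-1/n}\le2 .
\end{equation}
The last bound holds because the sum has at most $J$ terms, and all but at most one of them are at most $J^{-2}$.

\smallskip
{\em Choice of the density.} Define $b$ by $2\theta/b+(1-\theta)/\nu=1$. Since $1/\nu\ge1-\theta$, we have $b\ge1$. Let $\|\xi\|_b$ be the norm in $L^b(H,\hat\mu)$. By \eqref{gain} and H\"older's inequality, $\|\xi\|_b\ge cJ^\delta$. The function $g_0=(\xi/\|\xi\|_b)^{b/\nu}{\bf 1}_H$ satisfies
\[
\int g_0^\nu\,d\hat\mu=1,\qquad \int_H\xi^{2\theta}g_0^{1-\theta}d\hat\mu=\|\xi\|_b^{2\theta}.
\]
Approximate $g_0$ in $L^\nu$ and almost everywhere, and use Fatou's lemma. This gives a smooth $g>0$ on $\{|z|\le10\}$ with
\begin{equation}\label{g}
\int g^\nu d\hat\mu\le2^\nu,\qquad \int_H\xi^{2\theta}g^{1-\theta}d\hat\mu\ge cJ^{2\theta\delta}.
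\end{equation}
Set $G=r^{-2n}(r/R)^{2n(1-1/\nu)}g$. Then $R^{-2n}(R^{2n}G)^\nu dz=g^\nu d\hat\mu$. So Lemma \ref{loc} applies to each ball, and yields functions $\Psi_i$ and forms $\Theta_i$. Put $\Psi=c_1\tau\sum_i\Psi_i$ and $\Theta=c_1\tau\sum_i\Theta_i$. By \eqref{sums}, a small constant $c_1$ ensures that
\[
-1\le\Psi\le0,\qquad \eta\succeq\Theta\ge0,\qquad \det\Theta\ge c\tau^nG\ \text{ on }H .
\]

{\em Conclusion.} If $\lambda_1\ge\dots\ge\lambda_n>0$, then
\[
\sigma_{n-1}(\lambda)\ge\lambda_1\cdots\lambda_{n-1}\ge\lambda_1(\lambda_2\cdots\lambda_n)^{\frac{n-2}{n-1}}=\lambda_1^\theta(\lambda_1\cdots\lambda_n)^{1-\theta}.
\]
Apply this on $H$ to the positive form $\Theta+i\partial\zeta\wedge\bar\partial\zeta$. With (a), we get
\[
S_{n-1}(\eta+i\partial\zeta\wedge\bar\partial\zeta)\ge c|\nabla\zeta|^{2\theta}(\det\Theta)^{1-\theta}
\]
almost everywhere on $H$. Note that $2n-2\theta-2n(1-\theta)=2$. By \eqref{loss}, \eqref{g} and \eqref{nu}, the left side of \eqref{keyineq} is therefore at least
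\[
c\,r^2\tau^n\Big(\frac rR\Big)^{2n(1-1/\nu)}\int_H\xi^{2\theta}g^{1-\theta}d\hat\mu
\ \ge\ c\,r^2\,\frac{J^{-\theta\delta}J^{2\theta\delta}}{\log^n(2J)}\ \ge\ c\,r^2 .
\]
Since $r^2=C_1^2v^{1/n}$, the lemma follows. Q.E.D.

\medskip
\pf{Theorem \ref{t1}} There are four steps. The entropy bound is used only in the last one.

\step{1} Let $u$ be given by Lemma \ref{red} with $m=n-1$. Let $\rho$ be given by (e) with $\varepsilon=V_n/(2nV_{n-1})$. From $V_{n-1}\le Cc_\omega^{n-1}$, $c_\omega^n\le CV_n$ and $V_n\le\kappa V_{n-1}$, we obtain
\begin{equation}\label{eps}
c\,c_\omega\le\varepsilon\le\kappa .
\end{equation}
Let $0<v\le v_0$ and $L=\log(1/v)$. Suppose that $s\ge0$ and $t>0$ satisfy
\[
|\{u<-s\}|\le2v,\qquad |\{u\le-s-t\}|\ge v .
\]
We claim that
\begin{equation}\label{level}
\min(t,L)^{n-1}\,v^{1/n}\le C\int_{\{u<-s\}}e^{(n-1)F}d\mu .
\end{equation}
Decreasing $t$, we may assume $t\le L$. Put $U=\{u<-s\}$ and
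\[
y_1=\frac{u+s}t,\qquad y_2=\frac{\rho}{AL},\qquad
\zeta=\min\big\{1,\ (-2y_1-1)_+,\ (2+16y_2)_+\big\}.
\]
By (d), we can choose a uniform $A\ge\max(2,16\kappa)$ with $|\{y_2<-\frac1{16}\}|\le v/2$. The function $\zeta$ vanishes near $Z$, so it is Lipschitz on $X$. It equals $1$ where $y_1\le-1$ and $y_2\ge-\frac1{16}$, and
\[
\{\zeta>0\}=\{y_1<-\tfrac12,\ y_2>-\tfrac18\}\subset U .
\]
Thus Lemma \ref{key} applies, and provides $\Psi$ and $\eta$. At almost every point, either $d\zeta=0$, or $d\zeta=-2dy_1$ with $y_1\ge-1$, or $d\zeta=16dy_2$ with $y_2\ge-\frac18$. Hence, almost everywhere,
\begin{equation}\label{Xi}
i\partial\zeta\wedge\bar\partial\zeta\le C\,\Xi,\qquad\text{where}\quad \Xi=\sum_{j=1}^2e^{y_j}\,i\partial y_j\wedge\bar\partial y_j .
\end{equation}

\step{2} On $U\setminus Z$, where $y_1,y_2\le0$, we compare $u$ with
\[
w=-s+t\Big(y_2+\frac{e^{y_1}+e^{y_2}-2}8+\frac\varepsilon A\Psi-\frac1{16}\Big).
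\]
We have $w\le-s-t/16$, and $w\to-\infty$ at $Z$. So $D=\{u<w\}$ is relatively compact in $U\setminus Z$. On $\{\zeta>0\}$ the bracket exceeds $-\frac18-\frac14-\frac1{16}-\frac1{16}=-\frac12>y_1$. Hence $\{\zeta>0\}\subset D$.

Set $a_1=e^{y_1}/8$ and $a_2=\frac t{AL}(1+e^{y_2}/8)$, so that $a_1+a_2\le1$. A direct computation gives
\[
\omega_w=(1-a_1-a_2)\omega+a_1\omega_u+a_2\omega_\rho+\frac t8\,\Xi+\frac{t\varepsilon}A\ddbar\Psi .
\]
Since $\omega\ge0$, $\omega_u\succeq0$ and $a_2\omega_\rho\ge\frac{t\varepsilon}{AL}\omega_X$, it follows that
\[
\omega_w\succeq\frac{t\varepsilon}A\,\eta+\frac t8\,\Xi\succeq0 .
\]
By \eqref{Xi} and $\varepsilon\le\kappa$, we get $\omega_w\succeq ct\varepsilon(\eta+i\partial\zeta\wedge\bar\partial\zeta)$ almost everywhere on $U$. Now \eqref{keyineq}, \eqref{cp} and Lemma \ref{red} give
\[
c(t\varepsilon)^{n-1}v^{1/n}\le\int_DS_{n-1}(\omega_w)d\mu\le\int_DS_{n-1}(\omega_u)d\mu\le Cc_\omega^{n-1}\int_Ue^{(n-1)F}d\mu .
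\]
In view of \eqref{eps}, this proves \eqref{level}.

\step{3} For $j\ge1$, put
\[
s_j=(-u)^*(2^{-j}),\qquad d_j=s_{j+1}-s_j,\qquad b_j=2^{-j/n}\Phi(2^{-j}).
\]
When $2^{-j-1}\le v_0$ and $d_j>0$, apply \eqref{level} with $v=2^{-j-1}$, $s=s_j$ and $t=d_j$. This gives
\[
\min(d_j,j)^{n-1}\le C\,2^{j/n}\int_0^{2^{-j}}\Phi^{n-1}dv .
\]
The right side is uniformly bounded, by H\"older's inequality and $\int_0^1\Phi^ndv=1$. So there is a uniform $j_0$ such that the minimum equals $d_j$ for $j\ge j_0$. By (d), $s_{j_0}\le C$. Splitting the integral into dyadic intervals, we arrive at
\begin{equation}\label{inc}
d_j^{\,n-1}\le C\sum_{l>j}2^{-(l-j)/n}\,b_l^{\,n-1}\qquad(j\ge j_0).
\end{equation}

\step{4} By H\"older's inequality, \eqref{inc} implies $d_j^n\le C\sum_{l>j}2^{-(l-j)/n}b_l^n$. Moreover $b_l^n\le2\int_{2^{-l-1}}^{2^{-l}}\Phi^ndv$. Lemma \ref{ent} then gives
\[
\sum_{j\ge j_0}j^pd_j^n\le C\sum_ll^pb_l^n\le C .
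\]
Another application of H\"older's inequality yields
\[
s_j\le C+C\Big(\sum_{l=1}^jl^{-p/(n-1)}\Big)^{(n-1)/n}.
\]
Recall that $(-\varphi)^*\le(-u)^*+C$. If $p<n-1$ and $q=n/(n-1-p)$, we conclude that
\[
(-\varphi)^*(v)^q\le C_2\big(1+\log\tfrac1v\big),\qquad 0<v<1 .
\]
Integrating in $v$ gives the first inequality of \eqref{TE}, with $\alpha=1/(2C_2)$. The Hardy-Littlewood inequality and Lemma \ref{ent} give the second:
\[
\int_X(-\varphi)^{pq}e^{nF}d\mu\le C\int_0^1\big(1+\log\tfrac1v\big)^p\Phi^ndv\le C .
\]
If $p=n-1$, we conclude instead that
\begin{equation}\label{loglog}
(-\varphi)^*(v)^{n/(n-1)}\le C_2\log\big(e+\log\tfrac1v\big).
\end{equation}
With $\alpha=1/(2C_2)$, the rearrangement of $e^{\alpha(-\varphi)^{n/(n-1)}}$ is then at most $(e+\log\frac1v)^{1/2}$. The exponential of this function is integrable on $(0,1)$. Its product with $\Phi^n$ has bounded integral by Lemma \ref{ent}, because $p\ge1$. This proves \eqref{DE}. Q.E.D.

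\section{Proof of Theorem \ref{t2} and Corollary \ref{cor}}

Taking $(n-1)$-th roots in \eqref{inc} gives $d_j\le C\sum_{l>j}2^{-(l-j)/(n^2-n)}b_l$ for $j\ge j_0$. Since $u$ is continuous,
\[
\sup\nolimits_X|u|=\lim_js_j\le C+C\sum_lb_l\le C+C\|e^F\|_{n,1}.
\]
As $u-C\le\varphi\le0$, the first assertion of Theorem \ref{t2} follows. The second follows from Lemma \ref{ent} and
\[
\|e^F\|_{n,1}\le\Big(\int_0^1\big(1+\log\tfrac1v\big)^p\Phi^ndv\Big)^{\frac1n}
\Big(\int_0^1\big(1+\log\tfrac1v\big)^{-\frac p{n-1}}\frac{dv}v\Big)^{\frac{n-1}n},
\]
where the last integral is finite for $p>n-1$. Q.E.D.

\medskip
\pf{Corollary \ref{cor}} By inner regularity of $\mu$, we may assume that $E$ is compact, with $v=|E|>0$. Choose a smooth $0\le\chi\le1$, equal to $1$ on $E$, whose support has measure at most $2v$. Put $h=1+v^{-1/n}\chi$. Then $1\le\|h\|_{L^n(\mu)}\le3$ and $\|h\|_{n,1}\le C$.

Take $\omega=\omega_X$, and solve $S_k(\omega_\varphi)=bh^k$ with $\sup_X\varphi=0$, where $b=1/\int_Xh^kd\mu\in[3^{-k},1]$. This is \eqref{main} with $f=S_k^{1/k}$, $e^F=h/\|h\|_{L^n(\mu)}$ and $c_\omega\le3$. By Theorem \ref{t2}, $|\varphi|\le C_1$ for some $C_1\ge1$ independent of $E$. Testing the capacity with $\varphi/C_1$ gives ${\rm Cap}_k(E)\ge c\int_Eh^kd\mu\ge c\,v^{1-k/n}$. Q.E.D.

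\section{Proof of Theorem \ref{t3}}

Here the logarithmic loss cannot be avoided. We use a standard inequality for sublevel sets, going back to \cite{K}, and apply it along volumes which are squared at each step. Set $a=0$ in case (i). In both cases $\Ent_n\le\Ent_{n,a}\le K$. Let $u$ be given by Lemma \ref{red} with $m=n$.

Suppose that $E=\{u\le-s-t\}$ has measure at least $v$, where $t>0$ and $L=\log(1/v)\ge1$. We claim that
\begin{equation}\label{levelMA}
\min(t,L)^n\le CL^n\int_{\{u<-s\}}e^{nF}d\mu .
\end{equation}
We may assume $t\le L$. Choose a smooth $\chi:X\to(0,1]$, equal to $1$ on $E$, with $\int_X\chi\,d\mu\le\frac43|E|$. Put $h=\chi/\int_X\chi\,d\mu$, so that $h\le1/v$ and $\int_Eh\,d\mu\ge\frac34$. Solve $S_n(\omega_\psi)=V_nh$ with $\sup_X\psi=0$. By (d), there is a uniform $A\ge1$ with
\[
\int_{\{\psi<-AL\}}h\,d\mu\le Ce^{L-\alpha_0AL}\le\tfrac14 .
\]
Let $\tau=t/(2AL)$ and $w=-s+\tau\psi$. Then $\omega_w\ge\tau\omega_\psi$, and
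\[
E\cap\{\psi\ge-AL\}\subset\{u<w\}\subset\{u<-s\}.
\]
By \eqref{cp}, $\frac12\tau^nV_n\le Cc_\omega^n\int_{\{u<-s\}}e^{nF}d\mu$. This proves \eqref{levelMA}.

Now put $v_j=\exp(-2^j)$, $s_j=(-u)^*(v_j)$ and $d_j=s_{j+1}-s_j$. Taking $v=v_{j+1}$, $s=s_j$ and $t=d_j$ in \eqref{levelMA}, we get
\[
\min(d_j,2^{j+1})^n\le C\,2^{jn}\int_0^{v_j}\Phi^ndv .
\]
The right side is uniformly bounded by Lemma \ref{ent}. So the minimum equals $d_j$ for all $j$ from some uniform $j_0\ge1$ on, and $s_{j_0}\le C$ by (d). Using Lemma \ref{ent} again,
\[
\sum_{j\ge j_0}j^ad_j^n\le C\int_0^1\Big(\sum_{j\ge1,\ 2^j\le\log(1/v)}j^a2^{jn}\Big)\Phi^ndv\le C .
\]
H\"older's inequality gives $s_j\le C+C\big(\sum_{l=1}^jl^{-a/(n-1)}\big)^{(n-1)/n}$. For $a>n-1$ this is bounded, which proves (ii). For $a=0$ it gives $s_j^{n/(n-1)}\le Cj$. This implies \eqref{loglog}, and \eqref{DE} follows as in Step 4 of \S3. Q.E.D.

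\section{Proof of Theorem \ref{t4}}

The examples are radial, like those in \cite{DGL,Q,GL}. In a chart, fix a cutoff $\chi$ equal to $1$ on $\{|z|\le\frac14\}$ and supported in $\{|z|<\frac12\}$. For a large integer $N$, set
\[
\varphi=\Lambda\chi\sum_{l=N}^{N'}2^{-l}\log\big(|z|^2+e^{-2^l}\big),\qquad
(N',\Lambda)=\begin{cases}(N,\,2^{N/q})&\text{if }P<n,\\ (2N,\,N^{-1/n})&\text{if }P=n.\end{cases}
\]
Since $\Lambda2^{-N}\to0$, the function $\varphi$ tends to $0$ in $C^2$ outside $\{|z|\le\frac14\}$. Hence $\omega_\varphi\ge\frac12\omega_X$ and $\sup_X\varphi=0$. Define $c_\omega$ and $F$ by \eqref{main}, and abbreviate $f=f(\lambda[h_\varphi])$.

On $\{|z|\le\frac14\}$ use the variable $x=-\log|z|^2$, in which the radial volume element is comparable to $e^{-nx}dx$. The Euclidean eigenvalues of $\ddbar\varphi$ are $e^xM$, with multiplicity $n-1$, and $-e^xM'$, where
\[
M(x)=\Lambda\sum_{l=N}^{N'}\frac{2^{-l}}{1+e^{x-2^l}},\qquad 0\le-M'\le M\le1 .
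\]
By monotonicity and homogeneity, $c\le f\le C(1+e^xM)$. Using (5) in case (A), and expanding the determinant in case (B), we find
\[
\begin{aligned}
c\,M^n&\le e^{-nx}f^n\le C\big(e^{-x}+M^n\big)&&\text{in case (A)},\\
c\,(-M^n)'&\le e^{-nx}f^n\le C\big(e^{-x}+(-M^n)'\big)&&\text{in case (B)}.
\end{aligned}
\]
Separating the terms with $2^l\le x/2$ from the others shows that $M\le C\Lambda/(2^N+x)$ for $x\ge0$, and that $M\le e^{-x/2}$ for $x\ge2^{N'+1}$. Therefore, after an integration by parts in case (B),
\[
\int_Xf^n(1+|\log f|)^pd\mu\le C+C\int_0^\infty M^n(1+x)^{P-1}dx\le C+C\Lambda^n\sum_{l=N}^{N'}2^{l(P-n)}\le C .
\]
So $c\le c_\omega\le C$ and $\Ent_p\le C$, independently of $N$.

Let $B$ be the ball $\{x\ge2^{N'-1}\}$. Since $M\ge\frac12\Lambda2^{-N'}$ for $x\le2^{N'}$, we have
\[
-\varphi\ge\tfrac14\Lambda(N'-N+1)\ \text{ on }B,\qquad |B|\ge c\,e^{-n2^{N'}},\qquad
\int_Be^{nF}d\mu\ge c\,\Lambda^n2^{N'(P-p-n)} .
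\]
If $P<n$, these three lower bounds are $\frac142^{N/q}$, $ce^{-n2^N}$ and $c2^{-Np}$. The integrals in \eqref{TE} thus tend to infinity when $q$, respectively $pq$, is replaced by a larger power.

If $P=n$, the three bounds are at least $\frac14N^{(n-1)/n}$, $ce^{-n4^N}$ and $cN^{-1}4^{-Np}$. The integrals in \eqref{DE} thus tend to infinity when $n/(n-1)$ is replaced by a larger power. Q.E.D.

\end{document}
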